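\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand\bb{\mathsf b}
\newcommand\dd{\mathsf d}
\newcommand\aaa{{\boldsymbol{a}}}
\newcommand\kk{{\boldsymbol{k}}}
\newcommand\Fi{{\mathrm{F}}}
\newcommand\Gr{{\mathrm{Gr}}}
\newcommand\Coh{{\mathrm{H}}}
\newcommand\Z{\mathbb{Z}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\hit[1]{\xrightarrow{\,#1\,}}
\newcommand\rep[2]{\underbrace{{#1},\dots,{#1}}_{#2}}

\begin{document}

\title[Leading terms and Massey products]
{Leading Terms and Massey Products in the\\
Twisted Cohomology of $\boldsymbol{A}$-infinity Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Wu that expresses the cycles,
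boundaries and differentials of the spectral sequence for the twisted
cohomology of an $A_\infty$-algebra by Massey products.
The three descriptions are the kernel, the image and the induced map of one
family of linear relations, which we identify with Massey products by a
single change of summation indices.
The same relations construct the spectral sequence, so the proof uses only
the $A_\infty$-identities and linear algebra.
We also make precise the sense in which the spectral sequence converges.
\end{abstract}
\maketitle

\section{Introduction}

The cohomology of the de Rham complex twisted by a closed $3$-form goes back
to Rohm and Witten \cite{RW}.
Filtering by degree gives a spectral sequence, whose higher differentials were
recognized as Massey products by Atiyah and Segal \cite[Proposition~6.1]{AS}.
Li, Liu and Wang \cite{LLW} treated inhomogeneous odd forms by an induction
on the pages, and a version for differential graded Lie algebras is discussed
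in \cite{Ba}.
For an arbitrary $\Z$-graded $A_\infty$-algebra with a twisting element of
positive degree, Li and Wu \cite[Lemma~5.1, Theorem~5.4]{LW} described the
cycles, the boundaries and the differentials of every page by Massey products
with explicit defining systems.

The purpose of this note is to simplify the proof of their theorem.
That proof, the only one we know in this generality, has four layers.
Identities for the twisted differential are derived in the bar construction.
They are applied to an $A_\infty$-algebra of matrices and its module of
columns.
Inhomogeneous elements are then translated into such matrices and columns.
Finally, the general spectral sequence of a filtered complex is rewritten in
terms of leading components, and its cycles, boundaries and differentials are
matched with matrices one after another.
The rewriting can now be quoted from the work \cite{LWZ} on multicomplexes,
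which also proceeds by a comparison with the general construction.

We work instead with the relation between the leading term of an element and
that of its twisted differential.
This relation yields the spectral sequence in a few lines, and it is equal to
the Massey product formed with the defining systems of \cite{LW}.
The three parts of the theorem are read off from this one equality.
There is no bar construction, no algebraic structure on matrices, no induction
on the pages and no appeal to the theory of spectral sequences.
No result is quoted in the proof.

The ingredients have earlier sources; our contribution is the shorter route.
The use of additive relations in homological algebra is due to Mac Lane
\cite{ML} and Puppe \cite{Pu}.
Lemma~\ref{pages} is a form of the classical isomorphism
$Z_r/Z_{r+1}\cong B_{r+1}/B_r$ \cite[Chapter~XV]{CE}; see \cite{RT,Xi} for
other direct constructions.
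The defining systems are those of \cite{LW}, and the comparison of homogeneous
components in Proposition~\ref{key} is the step that we keep from their
Lemma~5.2 and Corollary~5.3.
Similar restricted defining systems occur in \cite{Kr,KK,LLW,LLSWW}.

Section~\ref{defs} contains the definitions.
In Section~\ref{spec}, we introduce the relation and obtain the spectral
sequence from it.
In Section~\ref{main}, we identify the relation with a Massey product and
deduce the theorem.
The Appendix, which the proof does not use, compares the limit term with the
finite pages: we show that they determine it under the usual finiteness
conditions, and that some condition is needed.

\section{Twisting elements and Massey products}\label{defs}

We follow the conventions of \cite{LW}.

\subsection{$A_\infty$-algebras and twisted cohomology}

An {\em $A_\infty$-algebra} \cite{St} over a field $\kk$ is a graded vector
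space $A=\bigoplus_{p\in\Z}A^p$ with maps $\bb_n\colon A^{\otimes n}\to A$
($n\ge1$) of degree $1$ such that
\begin{equation}\label{ainf}
\sum_{\substack{r,t\ge0,\ s\ge1\\ r+s+t=n}}
\bb_{r+1+t}\bigl(\bar a_1,\dots,\bar a_r,\bb_s(a_{r+1},\dots,a_{r+s}),
a_{r+s+1},\dots,a_n\bigr)=0,
\end{equation}
where $\bar a=(-1)^pa$ for $a\in A^p$.
We write $\Coh(A)$ for the cohomology of $\bb_1$.

Let $C$ be the space of series $x=\sum_nx_n$ with $x_n\in A^n$ and $x_n=0$ for
$n\ll0$.
Let $\Fi^p\subset C$ consist of those with $x_n=0$ for $n<p$.
Given $h=h_2+h_4+\cdots\in C$, set \cite{Pr,LW}
\[ \dd x=\sum_{n\ge0}\bb_{n+1}(\rep{h}{n},x). \]
The sum is finite in each degree.\footnote{If $h\in A$ and the sum is finite
for all $x\in A$, one may take $C=A$ instead.
Sections~\ref{defs}--\ref{main} hold verbatim for either choice.
The two coincide when $A^n=0$ for $n\gg0$.}
The map $\dd$ is odd, and $\dd x\in\bb_1x_p+\Fi^{p+2}$ for $x\in\Fi^p$.
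From now on, $h$ is a {\em twisting element}, which means that $\dd h=0$.

Add up \eqref{ainf} over the words $(h,\dots,h,x)$ of all lengths.
There are no signs, as $h$ is even.
The terms with $x$ in the inner operation give $\dd\dd x$, and the others give
$\sum\bb_n(h,\dots,h,\dd h,h,\dots,h,x)=0$.
Hence $\dd^2=0$.
The {\em twisted cohomology} is the $\Z_2$-graded space
$\Coh_h(A)=\Coh(C,\dd)$, filtered by the images of $\Fi^p\cap\ker\dd$.

\subsection{Defining systems and Massey products}

Let $m\ge1$.
For a strictly upper-triangular matrix $\aaa=(a_{ij})_{0\le i,j\le m}$ with
entries in $A$ and for $i<j$, put
\[ \mu_{ij}(\aaa)=\sum_{n\ge1}\ \sum_{i=i_0<\cdots<i_n=j}
   \bb_n(a_{i_0i_1},\dots,a_{i_{n-1}i_n}). \]
These are the entries of the matrix denoted by $\partial_\aaa\aaa$ in
\cite{LW}.

\begin{df}
The matrix $\aaa$ is a {\em defining system} if $\mu_{ij}(\aaa)=0$ whenever
$(i,j)\ne(0,m)$.
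Its {\em value} is $\mu(\aaa)=\mu_{0m}(\aaa)$.
A defining system of value $0$ is called {\em twisting}.
\end{df}

The value is $\bb_1$-closed.
Indeed, add up \eqref{ainf} over the words
$(a_{i_0i_1},\dots,a_{i_{n-1}i_n})$ with $0=i_0<\cdots<i_n=m$, and collect the
terms that agree outside the inner operation.
The inner operations running from $i$ to $j$ add up to $\mu_{ij}(\aaa)$, so
what remains is $\bb_1\mu(\aaa)=0$.
If $m\ge2$, then also $\bb_1a_{i-1,i}=\mu_{i-1,i}(\aaa)=0$, and $\aaa$ is
called a defining system {\em for} the classes $\alpha_i=[a_{i-1,i}]$.
The {\em Massey product} $\la\alpha_1,\dots,\alpha_m\ra\subset\Coh(A)$
consists of the classes $[\mu(\aaa)]$ of all defining systems for
$\alpha_1,\dots,\alpha_m$.

\section{Leading terms and the spectral sequence}\label{spec}

\begin{df}
Let $r\ge0$, $u\in A^p$ and $v\in A^{p+r}$.
We write $u\hit{r}v$ if there is an element $x$, called a {\em witness}, with
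\[ x\in u+\Fi^{p+1},\qquad \dd x\in v+\Fi^{p+r+1}. \]
\end{df}

Either of $u,v$ may be zero.
The relation is linear, since witnesses can be added and scaled.
Put
\[ Z^p_r=\{u\in A^p\mid u\hit{r}v\text{ for some }v\},\qquad
   B^p_r=\{v\in A^p\mid 0\hit{r}v\}, \]
\[ Z^p_\infty=\{x_p\mid x\in\Fi^p,\ \dd x=0\},\qquad
   B^p_\infty=\{(\dd y)_p\mid \dd y\in\Fi^p\}, \]
and
\[ E^p_r=Z^p_r/B^p_r,\qquad \dd_r[u]=[v]\quad\text{if}\quad u\hit{r}v. \]
Written out, these are the formulas by which the Appendix of \cite{LW} gives
the spectral sequence of the filtration $\Fi$.
Our $E^p_r$ is $E^{p\bar0}_r$ there.
The other row $E^{p\bar1}_r$ is zero, because $\Fi^p/\Fi^{p+1}=A^p$ has a
single parity.
The next lemma shows directly that the formulas define a spectral sequence.

\begin{lm}\label{pages}
(i) $u\in Z_{r+1}$ if and only if $u\hit{r}0$, and $v\in B_{r+1}$ if and only
if $u\hit{r}v$ for some $u$.

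(ii) $(E_r,\dd_r)$ is a well-defined complex with cohomology $E_{r+1}$.
Moreover, $E_1=A$ and $E_2=\Coh(A)$.

(iii) If $r$ is odd, a witness can be chosen of the form
$x_p+x_{p+2}+\cdots$.
If $r$ is even, then $\dd_r=0$, $Z_{r+1}=Z_r$ and $B_{r+1}=B_r$.

(iv) $E^p_\infty\cong\Gr^p\Coh_h(A)$.
\end{lm}

\noindent{\em Proof:}
(i) Let $u\in A^p$ and $v\in A^{p+r}$.
Both conditions on $u$ say that $\dd x\in\Fi^{p+r+1}$ for some
$x\in u+\Fi^{p+1}$.
Both conditions on $v$ say that $\dd x\in v+\Fi^{p+r+1}$ for some
$x\in\Fi^p$.\\
(ii) If $x$ witnesses $u\hit{r}v$, then $\dd x$ witnesses $v\hit{r}0$.
So (i) gives $B_r\subset B_{r+1}\subset Z_{r+1}\subset Z_r$.
By linearity, the relation defines a linear map $Z_r\to A/B_r$.
By (i), its kernel is $Z_{r+1}$ and its image is $B_{r+1}/B_r$.
It therefore induces a differential on $Z_r/B_r$ with cohomology
$Z_{r+1}/B_{r+1}$.
The last assertion holds because $u\hit{1}v$ means $v=\bb_1u$.\\
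(iii) Let $x$ witness $u\hit{r}v$.
Since $\dd$ is odd, the part $x_p+x_{p+2}+\cdots$ of $x$ witnesses $u\hit{r}v$
if $r$ is odd, and $u\hit{r}0$ if $r$ is even.
In the second case, the map in the proof of (ii) is zero.\\
(iv) The map $x\mapsto x_p$ sends $\Fi^p\cap\ker\dd$ onto $Z^p_\infty$.
We have $x_p\in B^p_\infty$ exactly when $x$ is cohomologous to a cocycle in
$\Fi^{p+1}$.
\qed

\section{Higher differentials as Massey products}\label{main}

\subsection{Witnesses and defining systems}

Given $p\in\Z$, $m\ge1$ and $x=x_p+x_{p+2}+\cdots$, let $M_m(x)$ be the
strictly upper-triangular matrix with entries
\[ a_{ij}=h_{2(j-i)}\quad(0\le i<j<m),\qquad
   a_{im}=x_{p+2(m-1-i)}\quad(0\le i<m). \]
It involves only $x_p,\dots,x_{p+2m-2}$; the starting degree $p$ will be clear
from the way $x$ is written.
For example,
\[ M_3(x)=\begin{pmatrix}
   0&h_2&h_4&x_{p+4}\\ &0&h_2&x_{p+2}\\ &&0&x_p\\ &&&0\end{pmatrix}. \]

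\begin{pro}\label{key}
(i) For $0\le i<m$ and $i<j<m$, we have
\[ \mu_{im}(M_m(x))=(\dd x)_{p+2(m-i)-1},\qquad \mu_{ij}(M_m(x))=0. \]

(ii) Let $v\in A^{p+2m-1}$.
Then $x$ witnesses $x_p\hit{2m-1}v$ if and only if $M_m(x)$ is a defining
system of value $v$.
\end{pro}

\noindent{\em Proof:}
(i) The stated component of $\dd x$ is the sum of the terms
\[ \bb_{n+1}(h_{2k_1},\dots,h_{2k_n},x_{p+2l}),\qquad
   k_1+\cdots+k_n+l=m-1-i, \]
with $n,l\ge0$ and $k_1,\dots,k_n\ge1$.
The substitution $i_s=i+k_1+\cdots+k_s$ matches these terms bijectively with
the chains $i=i_0<\cdots<i_n<m$.
It gives $h_{2k_s}=a_{i_{s-1}i_s}$ and $x_{p+2l}=a_{i_nm}$, which proves the
first formula.
For $j<m$, the rows and columns $0,\dots,j$ of $M_m(x)$ form the matrix
$M_j(h)$, with starting degree $2$.
By the first formula, $\mu_{ij}$ is then a component of $\dd h=0$.\\
(ii) The components of $\dd x$ lie in degrees $p+1,p+3,\dots$.
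By (i), either condition says that the first $m$ of them are $0,\dots,0,v$.
\qed

\subsection{Cycles, boundaries and differentials}

\begin{thm}[{Li and Wu \cite[Theorem~5.4]{LW}}]\label{LWthm}
Let $A$ be a $\Z$-graded $A_\infty$-algebra with a twisting element
$h=h_2+h_4+\cdots$.
Let $m\ge1$ and $x_p\in A^p$.

(i) We have $x_p\in Z^p_{2m+1}$ if and only if $M_m(x)$ is twisting for some
$x=x_p+x_{p+2}+\cdots+x_{p+2m-2}$.
For $m\ge2$, this implies
\[ 0\in\la\rep{[h_2]}{m-1},[x_p]\ra. \]

(ii) We have $x_p\in B^p_{2m+1}$ if and only if $M_m(y)$ is a defining system
of value $x_p$ for some $y=y_{p-2m+1}+y_{p-2m+3}+\cdots+y_{p-1}$.
For $m\ge2$, this implies
\[ [x_p]\in\la\rep{[h_2]}{m-1},[y_{p-2m+1}]\ra. \]

(iii) Let $x$ be any element as in (i), and let $\tilde x=x+x_{p+2m}$ with
$x_{p+2m}\in A^{p+2m}$ arbitrary.
Then $M_{m+1}(\tilde x)$ is a defining system.
Its value $z$ lies in $Z^{p+2m+1}_{2m+1}$, represents an element of
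$\la\rep{[h_2]}{m},[x_p]\ra$, and satisfies
\[ \dd_{2m+1}[x_p]=[z]\quad\text{in }E^{p+2m+1}_{2m+1}. \]
\end{thm}

\noindent{\em Proof:}
By Lemma~\ref{pages}(iii) and (i),
\[ Z_{2m+1}=\{u\mid u\hit{2m-1}0\},\qquad
   B_{2m+1}=\{v\mid u\hit{2m-1}v\text{ for some }u\}, \]
and the witnesses can be taken of a single parity.
Proposition~\ref{key}(ii) turns these two equalities into (i) and (ii).
In (iii), both $\dd x$ and $\dd x_{p+2m}$ lie in $\Fi^{p+2m+1}$.
So $\tilde x$ witnesses $x_p\hit{2m+1}z$ with $z=(\dd\tilde x)_{p+2m+1}$.
Hence $z\in Z_{2m+1}$ and $\dd_{2m+1}[x_p]=[z]$, and $M_{m+1}(\tilde x)$ is a
defining system of value $z$ by Proposition~\ref{key}(ii).
In each case, the classes in the Massey product are those of the entries just
above the diagonal.
\qed

\medskip

Each condition in the theorem is also stated in \cite{LW} as an equation for
a column $\partial_{\boldsymbol h^{(m)}}\boldsymbol x^{(m)}_p$, whose entries
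are by definition the $\mu_{im}(M_m(x))$.
This column equals $(v,0,\dots,0)$ exactly when $M_m(x)$ is a defining system
of value $v$, because the other $\mu_{ij}$ vanish by
Proposition~\ref{key}(i).
Thus both forms of the statement are proved.

We remark that if $h=h_{2s}+h_{4s}+\cdots$, then $\dd$ raises degrees by $1$
modulo $2s$.
The proofs above apply with residues modulo $2s$ in place of parities, and
with the entries $h_{2s(j-i)}$ and $x_{p+2s(m-1-i)}$.
They show that $\dd_r=0$ unless $r\equiv1\bmod 2s$, and that $\dd_{2sm+1}[x_p]$
is represented by an element of $\la[h_{2s}],\dots,[h_{2s}],[x_p]\ra$ with
$m$ copies of $[h_{2s}]$.
For the de Rham complex and a homogeneous twist this is, up to sign
conventions, Theorem~1.2 of \cite{LLW}, obtained there by a separate
induction.

\section*{Appendix.\ Convergence}

Lemma~\ref{pages}(iv) identifies the limit term written down in \cite{LW} with
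the graded twisted cohomology, without further hypotheses.
Convergence is often understood to include the equalities
$B_\infty=\bigcup_rB_r$ and $Z_\infty=\bigcap_rZ_r$ as well.
The first holds because every element of $C$ lies in some $\Fi^q$, and clearly
$Z_\infty\subset\bigcap_rZ_r$.
The opposite inclusion needs a hypothesis, and so does Lemma~5.1 of \cite{LW}
if it is read in this sense.

Let $C$ be the space of series, and suppose that for each $q$ the sequence
$Z^q_r$ is eventually constant.
This holds if every $\Coh^q(A)$ is finite-dimensional, since
$B^q_2\subset Z^q_r\subset Z^q_2$ for $r\ge2$.
It also holds if $\Coh^n(A)=0$ for $n\gg0$, since $Z^q_r/Z^q_{r+1}$ embeds in
$E^{q+r}_r$.
Then $Z_\infty=\bigcap_rZ_r$, by the following standard Mittag-Leffler argument
(cf.\ \cite{Bo}).
Call $w=x_p+x_{p+1}+\cdots+x_{q-1}$ {\em extendable} if for every $N\ge q$
there is $x'\in\Fi^q$ with $\dd(w+x')\in\Fi^N$.
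Any $x_p\in\bigcap_rZ^p_r$ is extendable, with $q=p+1$.
If $w$ is extendable, the possible components $x'_q$ for a given $N$ form a
coset of $Z^q_{N-q}$.
These cosets decrease with $N$, so they are eventually constant.
For $x_q$ in all of them, $w+x_q$ is extendable.
Continuing, we get a series $x=x_p+x_{p+1}+\cdots$ with $\dd x\in\Fi^q$ for
all $q$, that is, $\dd x=0$.

Here is an example in which $Z_\infty\ne\bigcap_rZ_r$ for both choices of $C$.
Let $V$ have a basis consisting of $e$ and $e_{n,j}$ ($1\le j\le n$).
Define $\varphi\colon V\to V$ by $\varphi e=0$, $\varphi e_{n,1}=e$ and
$\varphi e_{n,j}=e_{n,j-1}$ for $j>1$.
Then $\bigcap_n\varphi^nV=\kk e$.
Let $A=\kk h\oplus\bigoplus_{n\ge0}V_n$, where $h$ has degree $2$ and $V_n$ is
a copy of $V$ in degree $n$.
Take
\[ \bb_1=\varphi\colon V_{2i}\to V_{2i+1},\qquad
   \bb_2(h,\cdot\,)=-\mathrm{id}\colon V_{2i}\to V_{2i+3}, \]
and let all other components of the operations be zero.
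Every operation has odd values and vanishes when an argument is odd, so
\eqref{ainf} holds.
Also $\dd h=0$.
The element $e+e_{n,1}+\cdots+e_{n,n}$, with terms in degrees $0,2,\dots,2n$,
is sent by $\dd$ into $\Fi^{2n+3}$.
Hence $e\in\bigcap_rZ^0_r$.
On the other hand, the components $v_i\in V_{2i}$ of a cocycle satisfy
$v_i=\varphi v_{i+1}$ for all $i\ge0$.
So $v_1\in\kk e$ and $v_0=0$, and therefore $Z^0_\infty=0$.

\end{document}
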